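# A short proof that Belinskaya's theorem is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an ergodic transformation and $\varphi$ a sublinear function. By reordering the orbits of $T$ into blocks of length one and two, we can either create or destroy the eigenvalue $-1$, with both orbit cocycles $\varphi$-integrable. This gives a short, elementary proof that Belinskaya's theorem is optimal, in the two-sided form and for every ergodic transformation.

## 1. Introduction

A *transformation* is an invertible measure-preserving map of a standard atomless probability space $(X,\mu)$. All sets and functions are measurable, and null sets are ignored. An ergodic transformation $T$ is aperiodic, so each orbit is an ordered copy of $\mathbb Z$, with distance $d_T(x,T^nx)=|n|$. If $U$ has the same orbits as $T$, then $d_T(x,Ux)$ and $d_U(x,Tx)$ are the absolute values of the two *orbit cocycles*.

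Belinskaya [1] proved that if one of these cocycles is integrable, then $U$ is *flip-conjugate* to $T$, that is, conjugate to $T$ or $T^{-1}$. We give a new proof that no sublinear integrability condition suffices.

**Theorem.** *Let $T$ be an ergodic transformation, and let $\varphi:\mathbb R_+\to\mathbb R_+$ be any function with $\varphi(t)/t\to0$ as $t\to\infty$. There are ergodic transformations $U_0,U_1$ with the same orbits as $T$ such that:*

1. *for both $U=U_0$ and $U=U_1$,*
$$\int_X\varphi\big(d_T(x,Ux)\big)\,d\mu<\infty\quad\text{and}\quad\int_X\varphi\big(d_U(x,Tx)\big)\,d\mu<\infty;\tag{1}$$
2. *$-1$ is an eigenvalue of $U_0$ and is not an eigenvalue of $U_1$.*

*In particular, at least one of $U_0,U_1$ is not flip-conjugate to $T$.*

### Previous results

Carderi, Joseph, Le Maître and Tessera [2] found a transformation $U$ with the same orbits as $T$, and not flip-conjugate to it, in two settings.

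* If $T^n$ is ergodic for some $n\ge2$, both integrals in (1) can be made finite [2, Theorem 1.3]. The proof creates a rational eigenvalue.
* For every ergodic $T$, the first integral in (1) can be made finite [2, Theorem 1.2]. The proof combines the preceding result with a Baire category argument in a Polish group $[T]_\varphi$. That argument uses a sublinear ergodic theorem, Alpern's multiple Rokhlin theorem, and Conze's theorem [3] on weakly mixing induced maps.

They asked whether both integrals can always be made finite. Correia [4] proved this for odometers; see also Naryshkin and Petrakos [8]. Correia and Petrakos [5, Corollary C] settled the general case. They deduce it from [2, Theorem 1.3] and from their theorem that any two rank-one systems are sub-$L^1$ orbit equivalent, which is proved by an intricate inductive intertwining. In a related direction, O'Quinn [9] showed that every ergodic transformation is Shannon orbit equivalent to a weakly mixing one.

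### What is new

The theorem above implies [2, Theorems 1.2 and 1.3] and [5, Corollary C]. Its last sentence is therefore known, and the contribution is the proof. To my knowledge, the existence of $U_1$ for all $T$ and $\varphi$ is also new.

The reordering we use comes from Le Maître [7, Theorem 4.8] and [2], and $U_0$ is the case $n=2$ of the construction in [2, Section 3]. The new observation is that the same construction can also destroy an eigenvalue. Pair up only the points outside a set $F$, and make partners adjacent. Then every return time to $F$ becomes odd, and for a suitable $F$ this rules out the eigenvalue $-1$.

This parity argument replaces the whole genericity argument of [2, Section 4], as well as the appeal to the rank-one theorem in [5]. We do not reprove those results, which have independent interest. No result of [1]–[9] is used below.

## 2. Preliminaries

Fix $T$ and $\varphi$. Almost every orbit visits a given set of positive measure infinitely often in both directions. For $E\subseteq X$, let $r_E$ be the first return time to $E$, extended by $0$ outside $E$, and put $T_Ex=T^{r_E(x)}x$. We use the separability of $L^1(X,\mu)$ and three textbook facts (see [10] for the first two).

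* **Kac's lemma.** $\int_X r_E\,d\mu\le1$.
* **Rokhlin's lemma.** For every $N\geq 1$ there is a set $B$ such that $B,TB,\dots,T^{N-1}B$ are disjoint and $N\mu(B)\ge\frac12$.
* An injective map that sends each point of its domain into its own $T$-orbit preserves measure, since it is piecewise a power of $T$.

For each $k\ge0$, sublinearity gives a constant $K_k\ge1$ such that $\varphi(n)\le K_k+2^{-k}n$ for all integers $n\ge0$. Put
$$\psi(t)=\inf_{k\ge0}\,\big(K_k+2^{-k}t\big),\qquad t\ge0.\tag{2}$$
Then $\varphi\le\psi$ on the nonnegative integers. The function $\psi$ is nonnegative, nondecreasing and concave, hence subadditive.

Call $f:X\to\mathbb R_+$ *$\psi$-integrable* if $\int\psi(f)\,d\mu<\infty$. Integrable functions are $\psi$-integrable, by (2). The property is preserved by sums, by passing to smaller functions, and by composition with measure-preserving maps.

## 3. Two lemmas

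The first lemma is the case $n=2$ of [2, Theorem 3.1], and its proof is a compressed form of the same idea.

**Lemma 1.** *For every $F\subseteq X$ there is an involution $P$, preserving each $T$-orbit, whose set of fixed points is $F$ and for which $\ell(x)=d_T(x,Px)$ is $\psi$-integrable.*

*Proof.* We pair up the points of $C_0=X\setminus F$ in rounds $k=0,1,2,\dots$. Let $C_k$ be the set of those still unpaired at the start of round $k$.

In round $k$, choose a set $Z$ with $0<\mu(Z)\le 2^{-k-1}/K_{k+1}$, and cut each orbit into finite intervals by cutting just before every visit to $Z$. In each interval, pair the first point of $C_k$ with the second, the third with the fourth, and so on. At most one point of $C_k$ is left over in each interval. Sending it to the first point of its interval injects $C_{k+1}$ into $Z$, so $\mu(C_{k+1})\le\mu(Z)$. Thus
$$K_k\,\mu(C_k)\le2^{-k}\qquad(k\ge1).$$

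In particular $\mu(C_k)\to0$, so almost every point of $C_0$ gets a partner. Let $P$ exchange partners and fix the points of $F$.

Let $A_k\subseteq C_k$ be the set of earlier members of the pairs formed in round $k$. On $A_k$ we have $\ell=r_{C_k}$. Also $P$ preserves $\mu$, and $\ell\circ P=\ell$. By (2) and Kac's lemma,
$$\int_{X\setminus F}\psi(\ell)\,d\mu=2\sum_{k\ge0}\int_{A_k}\psi(r_{C_k})\,d\mu\le2\sum_{k\ge0}\big(K_k\,\mu(C_k)+2^{-k}\big)<\infty .$$
Since $\ell=0$ on $F$, this proves the lemma. ∎

The second lemma is the classical fact that not every set is a coboundary modulo 2; see [6] for stronger statements and their history. We include a direct proof.

**Lemma 2.** *There is a set $F$ for which no function $g:X\to\{\pm1\}$ satisfies*
$$g(Tx)=-g(x)\ \text{ for }x\in F,\qquad g(Tx)=g(x)\ \text{ for }x\notin F.\tag{3}$$

*Proof.* For $k\ge1$, let $B_k$ be given by Rokhlin's lemma with height $10^k$, so that $\frac12\le10^k\mu(B_k)\le1$. Since $\sum_k\mu(B_k)<\infty$, almost every point lies in only finitely many $B_k$. For $I\subseteq\{1,2,\dots\}$, let $F_I$ be the set of points that lie in $B_k$ for an odd number of $k\in I$. Suppose that (3) has a solution $g_I$ for every $F_I$.

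Given $I\ne J$, put $k=\min(I\triangle J)$, $N=10^k$ and $h=g_Ig_J$. Then
$$h(Tx)=(-1)^{\#\{j\in I\triangle J\,:\,x\in B_j\}}\,h(x).$$
Hence $h(T^Nx)=-h(x)$ whenever the segment $x,Tx,\dots,T^{N-1}x$ meets $B_k$ (necessarily just once) and meets no $B_j$ with $j>k$. The set of such $x$ has measure at least
$$N\mu(B_k)-N\sum_{j>k}\mu(B_j)\ge\frac12-\frac19>\frac13 .$$
For each such $x$, one of $x$ and $T^Nx$ lies in $\{h=-1\}=\{g_I\ne g_J\}$. Therefore $\mu(g_I\ne g_J)>\frac16$.

There are uncountably many sets $I$, so this contradicts the separability of $L^1(X,\mu)$. ∎

## 4. Proof of the theorem

**The construction.** Given any set $F$, take $P$ and $\ell$ from Lemma 1. Let $D$ consist of $F$ and the later member of each pair. Then $\mu(D)\ge\frac12$.

To each $y\in D$ attach a *block* with *head* $y$: the singleton $(y)$ if $y\in F$, and the ordered pair $(y,Py)$ otherwise. The blocks partition each orbit. List them in the $T$-order of their heads. For example, if $\{a,a'\}$ and $\{b,b'\}$ are pairs and $e,f\in F$, then
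$$\dots\ a\ \ e\ \ b\ \ b'\ \ a'\ \ f\ \dots\qquad\text{becomes}\qquad\dots\ (e)\,(b',b)\,(a',a)\,(f)\ \dots$$

This arranges each orbit in a new bi-infinite sequence. Let $U$ send each point to the next one in that sequence; explicitly,
$$U=T_D\circ P.$$
Then $U$ is a bijection with the same orbits as $T$, so it is measure-preserving and ergodic.

**Both cocycles are $\varphi$-integrable.** The formula for $U$ gives
$$d_T(x,Ux)\le\ell(x)+r_D(Px).\tag{4}$$
For the other cocycle, let $y$ and $z$ be the heads of the blocks containing $x$ and $Tx$. Then $d_T(y,z)\le\ell(x)+1+\ell(Tx)$. From one of these blocks to the other, inclusive, there are at most $d_T(y,z)+1$ blocks, each with at most two points. Hence
$$d_U(x,Tx)\le2\ell(x)+2\ell(Tx)+4.\tag{5}$$
By Lemma 1 and Kac's lemma, the right-hand sides of (4) and (5) are sums of $\psi$-integrable functions. Since $\varphi\le\psi$ on the nonnegative integers, (1) holds for every choice of $F$.

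**Creating the eigenvalue $-1$.** Let $U_0$ be obtained from $F=\varnothing$. All blocks have length two, so $U_0$ exchanges $D$ and $X\setminus D$. Thus $\mathbf 1_D-\mathbf 1_{X\setminus D}$ is an eigenfunction with eigenvalue $-1$.

**Destroying the eigenvalue $-1$.** Let $U_1$ be obtained from the set $F$ of Lemma 2. We have $\mu(F)>0$, since otherwise $g=1$ would solve (3).

Suppose that $v\circ U_1=-v$ with $v\ne0$. By ergodicity $v^2$ is constant, so after scaling we may assume that $v$ takes the values $\pm1$.

The points of $F$ occur in the same order for $U_1$ as for $T$. In the new order, only blocks of length two lie between consecutive points of $F$. So for $x\in F$, the point $T_Fx$ is an odd number of $U_1$-steps after $x$, and
$$v(T_Fx)=-v(x).$$
For $x\in X$, let $g(x)$ be the value of $v$ at the first point of $F$ among $x,Tx,T^2x,\dots$. If $x\notin F$, then $g(Tx)=g(x)$. If $x\in F$, then $g(Tx)=v(T_Fx)=-g(x)$. So $g$ solves (3), a contradiction.

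Finally, having the eigenvalue $-1$ is invariant under conjugacy and under inversion. Hence $U_0$ and $U_1$ cannot both be flip-conjugate to $T$. ∎

## 5. $L^p$ and Shannon orbit equivalence

We also recover the answer given in [2, Theorem 1.4] to a question of Kerr and Li, with no assumption on the powers of $T$.

**Corollary.** *For every ergodic $T$ there is a transformation $U$ with the same orbits, not flip-conjugate to $T$, such that both orbit cocycles lie in $L^p$ for all $0<p<1$ and have finite Shannon entropy.*

*Proof.* Apply the theorem with $\varphi(t)=t/\log(2+t)$. This function eventually dominates $\log(1+t)$ and each $t^p$ with $p<1$, which gives the $L^p$ assertion.

Let $c:X\to\mathbb Z$ be either cocycle, and put $p_n=\mu(c=n)$. Choose $\kappa$ so that $q_n=\kappa(1+|n|)^{-2}$ is a probability vector on $\mathbb Z$. By Gibbs' inequality, the Shannon entropy of $c$ satisfies
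$$-\sum_np_n\log p_n\le-\sum_np_n\log q_n=-\log\kappa+2\int_X\log(1+|c|)\,d\mu<\infty.\qquad∎$$
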